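\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}[1]{{}^t{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{The optimal lacunarity bound for Siegel modular forms and
  applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine how sparse the Fourier expansion of a Siegel modular
  form of degree $n\geq 2$ can be. If one coefficient with positive
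  definite index is non-zero, then at least $X^{n/2-\eps}$
  inequivalent indices of determinant at most $X$ carry a non-zero
  coefficient. For a cusp form with real coefficients, each sign
  occurs this often. Theta series show that the exponent $n/2$ is
  optimal in every degree; earlier lower bounds had exponent $1$. The
  main tool is an uncertainty principle for Fourier--Jacobi
  coefficients which is uniform in the index.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

How many Fourier coefficients of a modular form must be non-zero? For
classical forms this is well understood. Serre~\cite[Th.~17]{serre}
showed that a non-zero cusp form of integral weight at least $2$ has
either $\asymp X$ or $\asymp X(\log X)^{-1/2}$ non-zero coefficients
up to $X$. In half-integral weight, unary theta series have only
$\asymp X^{1/2}$.

For a Siegel modular form
$$
F(Z)=\sum_{T\geq 0}a(F,T)e(\Tr(TZ))
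$$
of degree $n$, the indices are symmetric matrices of size $n$. The
positive definite ones with $\det T\leq X$ fall into
$\asymp X^{(n+1)/2}$ classes under $\GL(n,\Z)$. Let $\cN_F(X)$ be the
number of these classes which contain a matrix $T$ with
$a(F,T)\neq 0$. We call $F$ \emph{non-singular} if $a(F,T)\neq 0$ for
some $T>0$; every non-zero cusp form is non-singular. Our aim is to
find the smallest possible exponent of growth of $\cN_F(X)$.

\begin{theorem}[Lacunarity]\label{th:main}
  Let $n\geq 2$.
  \begin{enumerate}
  \item Let $F$ be a non-singular Siegel modular form of degree $n$,
    of any level and of any integral or half-integral weight. For
    every $\eps>0$ and all sufficiently large $X$, we have
    $$
    \cN_F(X)\geq X^{n/2-\eps}.
    $$
    Moreover, for all sufficiently large $t$, at least
    $t^{n^2/2-\eps}$ matrices $T>0$ with $\Tr T\leq t$ satisfy
    $a(F,T)\neq 0$.
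  \item There is a non-zero cusp form of degree $n$ with integer
    coefficients for which these two quantities are $O(X^{n/2})$ and
    $O(t^{n^2/2})$ respectively.
  \end{enumerate}
\end{theorem}

When the coefficients are real, we define $\cN_F^{\pm}(X)$ in the same
way, with the condition $\pm a(F,T)>0$.

\begin{theorem}[Signs]\label{th:signs}
  Let $F$ be a non-zero Siegel cusp form of degree $n\geq 2$, of any
  level and weight, with real Fourier coefficients. For every $\eps>0$
  and all sufficiently large $X$, we have
  $$
  \cN_F^+(X)\geq X^{n/2-\eps},\qquad \cN_F^-(X)\geq X^{n/2-\eps}.
  $$
\end{theorem}

By the second part of Theorem~\ref{th:main}, this exponent is optimal
as well. Neither theorem assumes that $F$ is a Hecke eigenform.

The best earlier bounds known to us come from work on coefficients of
fundamental discriminant. In degree $2$, Saha~\cite{saha} found
$X^{5/8-\eps}$ such discriminants with a non-zero coefficient, and
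J\"a\"asaari, Lester and Saha~\cite{jls} found $X^{1-\eps}$ sign
changes. For cusp forms of level one and any degree, with weight not
too small, B\"ocherer and Das~\cite{bd} obtained $X(\log X)^{-1/2}$
discriminants for odd $n$ and $X^{5/8-\eps}$ for even $n$. Recently
Das and Sarkar~\cite{das-sarkar} obtained $X(\log X)^{-1/2}$ sign
changes for odd $n$ and $X^{1-\eps}$ for even $n$.

These papers restrict the discriminant, which we do not, so our
theorems do not contain theirs. But they work inside a single
Fourier--Jacobi coefficient, which meets only $O(X)$ classes. As
bounds for $\cN_F$ and $\cN_F^\pm$ they therefore stop at the exponent
$1$, and our exponent is new for every $n\geq 3$.

\begin{remark}
  The extremal forms are theta series of weight $n/2+1$ attached to
  lattices of rank $n$. They can have level one, for instance when
  $n=24$. The exponent $n/2$ is thus optimal for the class of all
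  forms. We do not prove that an individual form which is not built
  from such theta series satisfies a better bound, although one may
  expect $\cN_F(X)\geq X^{(n+1)/2-\eps}$ in that case.
\end{remark}

\subsection{Uncertainty principle statement}

We use a number of Fourier--Jacobi coefficients which grows with $X$,
so we need a lower bound for each of them that is uniform in the
index. To state it, say that a symmetric matrix has \emph{size
$(t,K)$} if its eigenvalues lie in $[t/K,Kt]$. The \emph{corner} of an
$n\times n$ matrix is its upper left $(n-1)\times(n-1)$ block.

Fix $T_0>0$ with $a(F,T_0)\neq 0$. A matrix $M$ is \emph{attached to
$T_0$} if it is the corner of a matrix $T_1$ which is
$\GL(n,\Z)$-equivalent to $T_0$ and satisfies $a(F,T_1)=a(F,T_0)$.

\begin{theorem}[Uncertainty principle]\label{th:uncertainty}
  Let $F$ be a Siegel modular form of degree $n\geq 2$, let $T_0$ be
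  as above, and let $K\geq 1$ and $\eps>0$. There exist $K'$ and $t_0$
  with the following property. If $t\geq t_0$ and $M$ is attached to
  $T_0$ and has size $(t,K)$, then at least $t^{n/2-\eps}$ matrices
  $T$ of size $(t,K')$ with corner $M$ satisfy $a(F,T)\neq 0$.

  If $F$ is a cusp form with real coefficients, the same holds with
  either of the conditions $a(F,T)>0$ and $a(F,T)<0$.
\end{theorem}

There are $\asymp t^n$ indices of this size with corner $M$, so we
obtain about the square root of the total. The reason is that
modularity expresses each of these $t^n$ coefficients in terms of the
others through a kernel of size $t^{-n/2}$. We then compare $\ell^1$
and $\ell^\infty$ norms, as in the uncertainty principle of Donoho and
Stark~\cite{donoho-stark} (see also~\cite{ww}). This comparison is
homogeneous, and so it needs no precise information on the size of the
coefficients or on Petersson norms.

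Two other ideas are taken from earlier work. The use of theta
decompositions for non-vanishing questions follows~\cite{bd}. The
device of choosing the index among those represented by one fixed
$T_0$ appears, in degree $2$, in~\cite{saha}.

Section~\ref{sec:fj} shows that there are $t^{n(n-1)/2-\eps}$ indices
$M$ to which Theorem~\ref{th:uncertainty} applies, and records the
transformation laws of their theta components.
Section~\ref{sec:sums} derives three estimates from these laws, and
Section~\ref{sec:up} combines them to prove
Theorem~\ref{th:uncertainty}. Theorems~\ref{th:main}
and~\ref{th:signs} and some consequences are proved in
Section~\ref{sec:app}.

\subsection{Notation}

\begin{itemize}
\item We write $e(z)=e^{2\pi iz}$, $T[U]=\tp{U}TU$ and $g=n-1$. The
  lattice of symmetric $n\times n$ matrices with integral diagonal and
  half-integral off-diagonal entries is $\Lambda_n$.
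\item Let $4\mid N$, let $\Gamma(N)\subset\Sp(2n,\Z)$ be the principal
  congruence subgroup, and let $\Theta(Z)=\sum_{x\in\Z^n}e(Z[x])$. For
  $\gamma=\left(\begin{smallmatrix}*&*\\ C&D\end{smallmatrix}\right)
  \in\Gamma(N)$, the quotient $j(\gamma,Z)=\Theta(\gamma Z)/\Theta(Z)$
  is a holomorphic square root of $\det(CZ+D)$. A modular form of
  weight $k\in\frac12\Z$ and level $N$ is a holomorphic function on
  the Siegel upper half-space with
  $F(\gamma Z)=j(\gamma,Z)^{2k}F(Z)$ for all $\gamma\in\Gamma(N)$. We
  may always replace $N$ by a multiple.
\item Powers of a point of the upper half-plane are principal values.
\end{itemize}

We use the following standard facts; see~\cite{freitag1,freitag2}.

\begin{enumerate}
\item[(F1)] The Fourier expansion runs over $T\in N^{-1}\Lambda_n$
  with $T\geq 0$. We have $a(F,T[U])=a(F,T)$ for $U\in\SL(n,\Z)$ with
  $U\equiv 1\pmod N$.
\item[(F2)] There is $B>0$ such that $a(F,T)\ll(1+\Tr T)^B$.
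\item[(F3)] For
  $\gamma=\left(\begin{smallmatrix}*&*\\ C&D\end{smallmatrix}\right)
  \in\Sp(2n,\Q)$ and any holomorphic branch of the power, the function
  $\det(CZ+D)^{-k}F(\gamma Z)$ is a modular form of weight $k$ and
  some level. It is a cusp form if $F$ is. The expansion of a cusp
  form involves only $T>0$.
\item[(F4)] (Resnikoff, Freitag.) A non-singular form has weight
  $k\geq n/2$.
\end{enumerate}

\section{Fourier--Jacobi coefficients}\label{sec:fj}

\subsection{Indices attached to one matrix}

An integral $n\times g$ matrix is \emph{primitive} if it has rank $g$
modulo every prime. Equivalently, it consists of the first $g$ columns
of an element of $\SL(n,\Z)$. The next lemma is a form of the usual
gluing argument for lattices.

\begin{lemma}\label{lm:mult}
  Let $Q$ and $H$ be positive definite integral matrices of sizes $n$
  and $g$, and put $\Delta=\det H$. The number of primitive $P$ with
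  $Q[P]=H$ is $\ll_{Q,\eps}\Delta^\eps$.
\end{lemma}

\begin{proof}
  Put $\delta=\det Q$ and $G=\Z^g/H\Z^g$, a group of order $\Delta$.
  Complete each $P$ to $U=(P\ u)\in\SL(n,\Z)$ and write
  $$
  Q[U]=\begin{pmatrix}H&b\\ \tp{b}&l\end{pmatrix},
  \qquad\text{so that}\qquad l-H^{-1}[b]=\delta/\Delta.
  $$
  Replacing $u$ by $u+P\lambda$ replaces $b$ by $b+H\lambda$. If $P$
  and $P'$ give the same class $b\in G$, we can therefore arrange that
  $Q[U]=Q[U']$. Then $P'=(U'U^{-1})P$, and $U'U^{-1}$ lies in the
  finite automorphism group of $Q$. So it suffices to count the
  classes $b$ that occur.

  The projection $\Z^n\to\Z^g$ onto the first $g$ coordinates maps
  $Q[U]\Z^n$ onto $H\Z^g+\Z b$. Hence the index of $\Z b$ in $G$
  divides $\delta$. Fix one class $b_0$ that occurs. For any other
  such class $b$, we have $\delta b=jb_0$ in $G$ for some $j$ modulo
  $\Delta$. The function $H^{-1}[\,\cdot\,]$ is well defined on $G$
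  modulo $1$, and it takes the value $-\delta/\Delta$ at both $b$ and
  $b_0$. Thus
  $$
  \delta(j^2-\delta^2)\equiv 0\pmod\Delta.
  $$
  This congruence has at most two solutions modulo a power of a prime
  $p\nmid 2\delta$, and $O_\delta(1)$ solutions modulo a power of a
  prime $p\mid 2\delta$. So there are $\ll_{\delta,\eps}\Delta^\eps$
  values of $j$. Since $G$ has $g$ generators, each $j$ corresponds to
  at most $\delta^g$ classes $b$.
\end{proof}

\begin{proposition}\label{pr:many}
  Let $T_0>0$ satisfy $a(F,T_0)\neq 0$. There is $K\geq 1$ such that,
  for every $\eps>0$ and all large $t$, at least $t^{n(n-1)/2-\eps}$
  matrices of size $(t,K)$ are attached to $T_0$.
\end{proposition}

\begin{proof}
  Let $P_0$ consist of the first $g$ columns of the identity matrix.
  Consider the integral matrices $P\equiv P_0\pmod N$ for which all
  entries of $P-\sqrt t\,P_0$ have absolute value at most
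  $\sqrt t/(2n)$. There are $\asymp t^{ng/2}$ of them, and their
  singular values lie in $[\frac12\sqrt t,\frac32\sqrt t]$.

  A positive proportion of these matrices are primitive. Indeed, they
  all have rank $g$ modulo the primes dividing $N$, and for $p\nmid N$
  the density of this condition is $\prod_{j=2}^n(1-p^{-j})$. The
  product of these densities is positive. The large primes are handled
  by Ekedahl's theorem~\cite{ekedahl}: for a closed subscheme of
  affine space over $\Z$ whose generic fibre has codimension at least
  $2$, the upper density of the integral points which reduce into it
  modulo some prime $p>y$ tends to $0$ as $y\to\infty$. It applies
  because the matrices of rank less than $g$ form a subvariety of
  codimension $2$.

  Complete such a primitive $P$ to $U=(P\ u)\in\SL(n,\Z)$. Subtracting
  from $u$ an integral combination of the columns of $P$, we make the
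  first $g$ entries of $u$ divisible by $N$. Since $\det U=1$, we then
  have $U\equiv 1\pmod N$. By (F1), the corner $T_0[P]$ of $T_0[U]$ is
  attached to $T_0$. It has size $(t,K)$ for some $K$ depending only
  on $T_0$. By Lemma~\ref{lm:mult} with $Q=2NT_0$, each corner arises
  from $O(t^{\eps/2})$ matrices $P$.
\end{proof}

\subsection{The theta decomposition}

From here to the end of Section~\ref{sec:up}, we fix $F$, $T_0$ and
$K$. We let $t$ be large and let $M$ be a matrix of size $(t,K)$
attached to $T_0$. Implied constants may depend on $F$, $T_0$, $K$ and
on any fixed exponents, intervals and test functions. \emph{They never
depend on $M$ or $t$.} We put
$$
\kappa=k-g/2,
$$
which is positive by (F4).

Write $Z=\left(\begin{smallmatrix}Z'&z\\ \tp{z}&\tau
\end{smallmatrix}\right)$ with $\tau$ in the upper half-plane. We
embed $\SL(2,\Z)$ in $\Sp(2n,\Z)$ so that
$\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)$ acts by
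\begin{equation}\label{eq:action}
(Z',z,\tau)\longmapsto\Bigl(Z'-\frac{c\,z\,\tp{z}}{c\tau+d},\
\frac{z}{c\tau+d},\ \frac{a\tau+b}{c\tau+d}\Bigr).
\end{equation}
Only two elements will be needed:
$$
\sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\gamma=\begin{pmatrix}1&0\\N&1\end{pmatrix}
=\sigma^{-1}\begin{pmatrix}1&-N\\0&1\end{pmatrix}\sigma.
$$
Here $N$ is chosen to be a common level of $F$ and of
$F^*(Z)=\tau^{-k}F(\sigma Z)$. We also choose $B$ so that (F2) holds
for both forms.

The quadratic form $M[x]$ is integer-valued on $L=N\Z^g$. The dual of
$L$ for the bilinear form $(x,y)=2\,\tp{x}My$ is
$L^*=(2NM)^{-1}\Z^g$. Put
$$
A=L^*/L,\qquad |A|=\det(2N^2M)\asymp t^{n-1}.
$$
The positive semi-definite matrices in $N^{-1}\Lambda_n$ with corner
$M$ are exactly the matrices
\begin{equation}\label{eq:Txs}
T(x,s)=\begin{pmatrix}M&Mx\\ \tp{x}M&s+M[x]\end{pmatrix}
=\begin{pmatrix}M&0\\0&s\end{pmatrix}
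\Bigl[\begin{pmatrix}1&x\\0&1\end{pmatrix}\Bigr]
\end{equation}
with $x\in L^*$, $s\geq 0$ and $s\in -M[x]+N^{-1}\Z$. By (F1), the
number $a(F,T(x,s))$ depends only on $s$ and on the class $\mu\in A$
of $x$. We denote it by $c(\mu,s)$. Choosing $x\in[0,N)^g$ and using
(F2), we get
\begin{equation}\label{eq:growth}
c(\mu,s)\ll(t+s)^B.
\end{equation}
Since $M$ is attached to $T_0$, there is a pair $(\mu_0,s_0)$ with
\begin{equation}\label{eq:seed}
c(\mu_0,s_0)=a(F,T_0),\qquad 0<s_0=\frac{\det T_0}{\det M}\ll\frac1t.
\end{equation}

The coefficient of $e(\Tr(MZ'))$ in $F$ is
$\phi_M(\tau,z)=\sum_{\mu\in A}h_\mu(\tau)\theta_\mu(\tau,z)$, where
$$
h_\mu(\tau)=\sum_sc(\mu,s)e(s\tau),\qquad
\theta_\mu(\tau,z)=\sum_{x\in\mu}e\bigl(M[x]\tau+(x,z)\bigr).
$$
For fixed $\tau$, the $\theta_\mu$ are linearly independent functions
of $z$. We regard $h=(h_\mu)$ and $\theta=(\theta_\mu)$ as column
vectors.

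\begin{proposition}\label{pr:transf}
  \emph{(1)} There is a unitary matrix $\rho$, all of whose entries
  have absolute value at most $N^{g/2}|A|^{-1/2}$, such that
  \begin{equation}\label{eq:gamma}
  h(\gamma\tau)=(N\tau+1)^\kappa\rho\,h(\tau).
  \end{equation}

  \emph{(2)} There is a constant $\omega$ of modulus $1$ such that
  \begin{equation}\label{eq:sigma}
  \sum_{\mu\in A}h_\mu(-1/\tau)=\omega|A|^{1/2}\tau^\kappa
  \sum_{s\in N^{-1}\Z,\ s\geq 0}a(F^*,T(0,s))e(s\tau).
  \end{equation}
\end{proposition}

\begin{proof}
  Define unitary matrices by
  $\mathsf T=\mathrm{diag}(e(M[\mu]))$ and
  $\mathsf S_{\mu\nu}=|A|^{-1/2}e(-(\mu,\nu))$. The classical
  transformation formulas, of which the second is Poisson summation
  (see~\cite[\S5]{ez} and~\cite{ziegler}), are
  \begin{equation}\label{eq:theta}
  \theta(\tau+1,z)=\mathsf T\theta(\tau,z),\qquad
  \theta\Bigl(-\frac1\tau,\frac z\tau\Bigr)
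  =\Bigl(\frac\tau i\Bigr)^{g/2}e\Bigl(\frac{M[z]}\tau\Bigr)
  \mathsf S\theta(\tau,z).
  \end{equation}
  Composing them, we obtain
  $$
  \theta\Bigl(\gamma\tau,\frac z{N\tau+1}\Bigr)
  =(N\tau+1)^{g/2}e\Bigl(\frac{NM[z]}{N\tau+1}\Bigr)
  \mathsf R\,\theta(\tau,z),
  $$
  where $\mathsf R$ is $\mathsf S^{-1}\mathsf T^{-N}\mathsf S$ times a
  constant of modulus $1$. Its entries are Gauss sums. Expanding the
  square and letting $\alpha$ be the difference of the two variables,
  we find
  $$
  |\mathsf R_{\mu\nu}|^2
  =\frac1{|A|^2}\Bigl|\sum_{\lambda\in A}
  e\bigl((\mu-\nu,\lambda)-NM[\lambda]\bigr)\Bigr|^2
  \leq\frac1{|A|^2}\sum_{\alpha\in A}
  \Bigl|\sum_{\lambda\in A}e(-N(\alpha,\lambda))\Bigr|
  \leq\frac{N^g}{|A|},
  $$
  because at most $N^g$ elements $\alpha$ satisfy $N\alpha=0$.

  On the other hand, $\gamma$ embeds into $\Gamma(N)$.
  By~\eqref{eq:action}, the modularity of $F$ gives
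  $$
  \phi_M\Bigl(\gamma\tau,\frac z{N\tau+1}\Bigr)
  =\omega'(N\tau+1)^ke\Bigl(\frac{NM[z]}{N\tau+1}\Bigr)\phi_M(\tau,z)
  $$
  with a constant $\omega'$ of modulus $1$. Comparing the coefficients
  of the $\theta_\nu$, we get~\eqref{eq:gamma} with
  $\rho=\omega'\overline{\mathsf R}$.

  For (2), take the coefficient of $e(\Tr(MZ'))$ in
  $F(\sigma Z)=\tau^kF^*(Z)$, insert~\eqref{eq:theta}, and compare the
  coefficients of $\theta_0$.
\end{proof}

\section{Summation formulas}\label{sec:sums}

We now study the coefficients $c(\mu,s)$ with $s\asymp t$. The letter
$E$ denotes an arbitrary fixed positive number.

\subsection{One coefficient in terms of the others}

\begin{proposition}\label{pr:kernel}
  There is a constant $\beta\geq 2$, depending only on $N$, with the
  following property. Let $I\subset(0,\infty)$ be a fixed compact
  interval. For $s/t\in I$ and all $\mu$, we have
  $$
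  |c(\mu,s)|\ll t^{-n/2}\sum_{\nu\in A}\
  \sum_{s/\beta\leq s'\leq\beta s}|c(\nu,s')|+t^{-E}.
  $$
\end{proposition}

\begin{proof}
  Fix a smooth function $w$ supported in $[0,2N]$ with
  $\sum_{j\in\Z}w(x+jN)=1/N$. Then $\int w(x)e(mx/N)dx$ is $1$ for
  $m=0$ and vanishes for the other integers $m$. The frequencies of
  $h_\mu$ lie in one coset of $N^{-1}\Z$. So, writing $\tau=x+i/t$, we
  have
  $$
  c(\mu,s)=\int_\R w(x)h_\mu(\tau)e(-s\tau)dx.
  $$
  Inserting~\eqref{eq:gamma}, we get
  \begin{equation}\label{eq:voronoi}
  c(\mu,s)=\sum_{\nu\in A}\overline{\rho_{\nu\mu}}
  \sum_{s'}c(\nu,s')\mathcal I(s,s'),\qquad
  \mathcal I(s,s')=\int_\R\frac{w(x)}{(N\tau+1)^\kappa}
  e(s'\gamma\tau-s\tau)dx.
  \end{equation}

  We have $\gamma\tau=\gamma x+\psi(x)/t$, where
  $$
  \psi(x)=\frac i{(Nx+1)(N\tau+1)},\qquad
  \Imag\psi(x)=|N\tau+1|^{-2}.
  $$
  On $[0,2N]$, uniformly for $t\geq 1$, the function $\psi$ and each
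  of its derivatives are bounded, and $\Imag\psi\geq c_0$ for some
  $c_0>0$. Hence $\mathcal I(s,s')=\int b(x)e(f(x))dx$, where
  $$
  f(x)=\frac{s'x}{Nx+1}-sx,\qquad
  b(x)=\frac{w(x)e^{2\pi s/t}}{(N\tau+1)^\kappa}\,
  e\Bigl(\frac{s'\psi(x)}t\Bigr),
  $$
  and $b^{(j)}(x)\ll_je^{-c_0s'/t}$ for all $j\geq 0$.

  Put $\beta=2(2N^2+1)^2$, so that $1\leq(Nx+1)^2\leq\beta/2$ on
  $[0,2N]$. Suppose first that $s'\notin[s/\beta,\beta s]$. Then
  $$
  |f'(x)|=\Bigl|\frac{s'}{(Nx+1)^2}-s\Bigr|\gg s+s'\gg t,
  $$
  while $f^{(j)}(x)\ll_js+s'$. Repeated integration by parts gives
  $\mathcal I(s,s')\ll_jt^{-j}e^{-c_0s'/t}$ for every $j$.
  By~\eqref{eq:growth}, these terms contribute $O(t^{-E})$
  to~\eqref{eq:voronoi}.

  If $s'\in[s/\beta,\beta s]$, then $|f''(x)|=2Ns'(Nx+1)^{-3}\gg t$,
  and the second derivative test gives $\mathcal I(s,s')\ll t^{-1/2}$.
  Since $\rho_{\nu\mu}\ll t^{-(n-1)/2}$, the result follows.
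\end{proof}

\subsection{Smooth sums}

For a fixed $W\in C_c^\infty(0,\infty)$, define the Schwartz function
$$
V(x)=\int_0^\infty W(v)e^{2\pi v}e(-vx)dv.
$$
By Fourier inversion,
\begin{equation}\label{eq:inversion}
\int_\R V(x)e(v(x+i))dx=W(v)\qquad(v\in\R).
\end{equation}

\begin{lemma}\label{lm:negligible}
  Let $\Phi(\tau)=\sum_sd(s)e(s\tau)$, where $s$ runs over the
  elements $s\geq 1/N$ of a coset of $N^{-1}\Z$ and
  $d(s)\ll(t+s)^B$. For $Y\asymp t$, we have
  $$
  \int_\R|V(x)|\,\Bigl|\Phi\Bigl(-\frac Y{x+i}\Bigr)\Bigr|dx\ll t^{-E}.
  $$
\end{lemma}

\begin{proof}
  The argument of $\Phi$ has imaginary part $y=Y/(1+x^2)$. For
  $|x|\leq t^{1/4}$ we have $y\gg t^{1/2}$, so $\Phi$ is
  $O(\exp(-c\,t^{1/2}))$ for some $c>0$. For $|x|>t^{1/4}$ we use the
  bound $\Phi\ll t^B(1+1/y)^{B+1}\ll t^B|x|^{2B+2}$ and the rapid
  decay of $V$.
\end{proof}

The next result transfers the non-vanishing of the single
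coefficient~\eqref{eq:seed} to the range $s\asymp t$.

\begin{proposition}\label{pr:seed}
  There is $\eta>0$, independent of $M$ and $t$, such that for large
  $t$ we have
  $$
  \max\{|c(\mu,s)|\,:\,\mu\in A,\ \eta t\leq s\leq 2\eta t\}\gg t^{-n}.
  $$
\end{proposition}

\begin{proof}
  Fix a non-zero $W\geq 0$ supported in $[1,2]$. Since $\kappa>0$, we
  have
  $$
  \Gamma(\kappa)(-2\pi i\zeta)^{-\kappa}
  =\int_0^\infty v^{\kappa-1}e(v\zeta)dv\qquad(\Imag\zeta>0).
  $$
  Together with~\eqref{eq:inversion}, this shows that
  $$
  C_W=\int_\R V(x)(x+i)^{-\kappa}dx
  $$
  is a non-zero multiple of $\int W(v)v^{\kappa-1}dv$. So
  $C_W\neq 0$.

  Put $Y=\eta t$ and $u=(x+i)/Y$. At the point $\tau=-1/N+u$, the
  $\mu_0$-component of~\eqref{eq:gamma} reads
  $$
  \sum_\mu\rho_{\mu_0\mu}h_\mu\Bigl(-\frac1N+u\Bigr)
  =(Nu)^{-\kappa}h_{\mu_0}\Bigl(\frac1N-\frac1{N^2u}\Bigr).
  $$
  We integrate this against $V(x)$. For large $t$ we have
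  $0<s_0<1/N$, so every frequency of $h_{\mu_0}$ other than $s_0$
  exceeds $1/N$. Since $|x+i|^{-\kappa}\leq 1$,
  Lemma~\ref{lm:negligible} shows that those frequencies contribute
  $O(t^{-E})$. We obtain
  \begin{multline*}
  \sum_\mu\rho_{\mu_0\mu}\sum_sc(\mu,s)e\Bigl(-\frac sN\Bigr)
  W\Bigl(\frac sY\Bigr)\\
  =a(F,T_0)e\Bigl(\frac{s_0}N\Bigr)\Bigl(\frac YN\Bigr)^\kappa
  \int_\R\frac{V(x)}{(x+i)^\kappa}\,
  e\Bigl(-\frac{s_0Y}{N^2(x+i)}\Bigr)dx+O(t^{-E}).
  \end{multline*}
  We have $|e(\zeta)-1|\leq 2\pi|\zeta|$ for $\Imag\zeta\geq 0$. So
  the last integral differs from $C_W$ by at most
  $2\pi s_0Y\|V\|_1$. By~\eqref{eq:seed}, we can fix $\eta$ so small
  that this is at most $|C_W|/2$. The right-hand side then has
  absolute value $\gg 1$. The left-hand side has $O(t|A|)=O(t^n)$
  terms, each of which is $O(|c(\mu,s)|)$ with $Y\leq s\leq 2Y$.
\end{proof}

\begin{proposition}\label{pr:mean}
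  If $F$ is a cusp form and $W\in C_c^\infty(0,\infty)$ is fixed, then
  $$
  \sum_{\mu\in A}\sum_sc(\mu,s)W(s/t)\ll t^{-E}.
  $$
\end{proposition}

\begin{proof}
  By~\eqref{eq:inversion}, the sum equals
  $\int V(x)\sum_\mu h_\mu((x+i)/t)dx$. Apply~\eqref{eq:sigma} with
  $\tau=-t/(x+i)$, and note that $|\tau|\leq t$. Since $F^*$ is a cusp
  form, the term $s=0$ is absent. Lemma~\ref{lm:negligible} now gives
  the result.
\end{proof}

\section{The uncertainty principle}\label{sec:up}

Proposition~\ref{pr:kernel} bounds the largest coefficient in one
range of $s$ by a sum over a slightly longer range. The maxima over
the two ranges need not be comparable, so we apply it to a chain of
ranges.

\begin{proof}[Proof of Theorem~\ref{th:uncertainty}]
  Fix an integer $J>(n+B)/\eps$. With $\beta$ and $\eta$ as above,
  put, for $0\leq j\leq J$,
  $$
  I_j=[\eta(2\beta)^{-j},\,2\eta(2\beta)^j],\qquad
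  m_j=\max\{|c(\mu,s)|\,:\,\mu\in A,\ s/t\in I_j\}.
  $$
  By Proposition~\ref{pr:seed} and~\eqref{eq:growth},
  \begin{equation}\label{eq:chain}
  t^{-n}\ll m_0\leq m_1\leq\cdots\leq m_J\ll t^B.
  \end{equation}
  For $j<J$, choose a smooth function $0\leq W_j\leq 1$, supported in
  $I_{j+1}$ and equal to $1$ on
  $[\beta^{-1}\min I_j,\ \beta\max I_j]$. Put
  $$
  \Sigma_j=\sum_{\mu\in A}\sum_s|c(\mu,s)|W_j(s/t).
  $$
  Proposition~\ref{pr:kernel} gives
  \begin{equation}\label{eq:step}
  m_j\ll t^{-n/2}\Sigma_j+t^{-n-1}.
  \end{equation}

  Let $R$ be the number of pairs $(\mu,s)$ with $s/t\in I_J$ and
  $c(\mu,s)\neq 0$. Then $\Sigma_j\leq Rm_{j+1}$. If $F$ is a cusp
  form with real coefficients, fix a sign and let $R$ instead count
  the pairs with $s/t\in I_J$ and $\pm c(\mu,s)>0$. We use the
  identity $|c|=2\max(\pm c,0)\mp c$ together with
  Proposition~\ref{pr:mean}. In all cases we get
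  $$
  \Sigma_j\leq 2Rm_{j+1}+O(t^{-n-1}).
  $$

  Insert this in~\eqref{eq:step}. For large $t$, the error terms can
  be absorbed on the left by~\eqref{eq:chain}, so that
  $$
  m_j\ll t^{-n/2}R\,m_{j+1}\qquad(0\leq j<J).
  $$
  Multiplying these $J$ inequalities, we find
  $$
  (t^{-n/2}R)^J\gg m_0/m_J\gg t^{-n-B}.
  $$
  By the choice of $J$, this gives $R\geq t^{n/2-\eps}$ for large $t$.

  To each pair $(\mu,s)$ counted by $R$ we associate the matrix
  $T(x,s)$, where $x$ is the representative of $\mu$ in $[0,N)^g$.
  These matrices are distinct and have corner $M$. Since $x$ is
  bounded and $s/t\in I_J$, formula~\eqref{eq:Txs} shows that they
  have size $(t,K')$ for some $K'$ independent of $M$ and $t$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Counting coefficients}

\begin{proof}[Proof of Theorem~\ref{th:main}\,(1) and
  Theorem~\ref{th:signs}]
  Choose $T_0>0$ with $a(F,T_0)\neq 0$. Apply
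  Theorem~\ref{th:uncertainty} to each matrix $M$ given by
  Proposition~\ref{pr:many}. Matrices with different corners are
  different. For large $t$ we therefore obtain at least
  $$
  t^{n(n-1)/2-\eps}\cdot t^{n/2-\eps}=t^{n^2/2-2\eps}
  $$
  matrices $T$ of size $(t,K')$ with $a(F,T)\neq 0$. In the setting of
  Theorem~\ref{th:signs}, we may also prescribe the sign of $a(F,T)$.
  These matrices have trace at most $nK't$, which gives the count by
  trace.

  If $T$ and $T[U]$ both have size $(t,K')$, then the columns of $U$
  have length at most $K'$. So each $\GL(n,\Z)$-class contains $O(1)$
  of our matrices. Taking $t=X^{1/n}/K'$, we find
  $\gg X^{n/2-2\eps/n}$ classes of determinant at most $X$. Since
  $\eps$ is arbitrary, the theorems follow.
\end{proof}

\subsection{Extremal theta series}

\begin{proof}[Proof of Theorem~\ref{th:main}\,(2)]
  Consider
  $$
  \vartheta(Z)=\sum_{G\equiv 1\ (\mathrm{mod}\ 4)}
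  \det(G)\,e(\Tr(\tp{G}GZ)),
  $$
  where $G$ runs over integral $n\times n$ matrices. This is a theta
  series with the harmonic coefficient $\det$, and hence a modular
  form of weight $n/2+1$ on a congruence subgroup~\cite{freitag2}. Its
  transforms under $\Sp(2n,\Z)$ are linear combinations of series of
  the same shape with rational characteristics. The factor $\det(G)$
  removes all singular indices from these series, so $\vartheta$ is a
  cusp form. The only integral orthogonal matrix congruent to $1$
  modulo $4$ is the identity, so $a(\vartheta,1)=1$.

  If $a(\vartheta,T)\neq 0$, then $T=\tp{G}G$ for an integral $G$.
  When $\Tr T\leq t$, the entries of $G$ are at most $\sqrt t$ in
  absolute value, which leaves $O(t^{n^2/2})$ possibilities. The class
  of $T$ depends only on the lattice $G\Z^n$, which has index
  $(\det T)^{1/2}$ in $\Z^n$. Counting these lattices by their Hermite
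  normal forms gives
  \[
  \cN_\vartheta(X)\leq\sum_{d_1\cdots d_n\leq X^{1/2}}
  d_2d_3^2\cdots d_n^{n-1}\ll X^{n/2}.\qedhere
  \]
\end{proof}

\begin{remark}
  The same upper bounds hold for the theta series with coefficient
  $\det$ of any lattice of rank $n$. For the Leech lattice, with no
  congruence condition, this series is a non-zero cusp form of degree
  $24$, weight $13$ and level one; see~\cite{bfw}.
\end{remark}

\subsection{Further consequences}

The first consequence says that a form can be recovered after a sparse
set of its coefficients has been altered.

\begin{corollary}
  Let $F$ and $G$ be cusp forms of degree $n\geq 2$ and of the same
  weight. Let $\mathcal E$ be a set of classes which contains
  $O(X^\alpha)$ classes of determinant at most $X$, for some
  $\alpha<n/2$. If $a(F,T)=a(G,T)$ for all $T$ whose class is not in
  $\mathcal E$, then $F=G$. If the coefficients are real, it is enough
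  to assume that $a(F,T)\leq a(G,T)$ for these $T$. Both statements
  fail in general for $\alpha=n/2$.
\end{corollary}

\begin{proof}
  Apply Theorems~\ref{th:main} and~\ref{th:signs} to $F-G$. For the
  last assertion, take $F=\vartheta$ and $G=0$.
\end{proof}

\begin{corollary}
  Let $q\geq 1$, and let $T_0>0$ satisfy $a(F,T_0)\neq 0$. Then
  Theorem~\ref{th:main}\,(1) and Theorem~\ref{th:signs} remain true
  when only matrices $T\in T_0+q\Lambda_n$ are considered.
\end{corollary}

\begin{proof}
  The part of the Fourier series supported on $T_0+q\Lambda_n$ is a
  finite linear combination of translates $F(Z+S)$ with $S$ rational.
  By (F3) it is a modular form, and it is cuspidal if $F$ is. It is
  non-singular, so the theorems apply to it.
\end{proof}

For a positive definite integral lattice $L$, let $r(L,T)$ be the
number of $n$-tuples of vectors of $L$ with Gram matrix $T$.

\begin{corollary}
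  Let $n\geq 2$, and let $L_1$ and $L_2$ be positive definite integral
  lattices of the same rank. If $r(L_1,T)\neq r(L_2,T)$ for one
  positive definite $n\times n$ matrix $T$, then this holds for at
  least $X^{n/2-\eps}$ classes of determinant at most $X$, for all
  large $X$.
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{th:main} to the difference of the two theta
  series of degree $n$.
\end{proof}

For example, the theta series of $E_8\oplus E_8$ and $D_{16}^+$ agree
in degree $3$ and differ in degree $4$~\cite{kneser}, so their
difference in degree $4$ is a non-zero cusp form. By
Theorem~\ref{th:signs}, each of the two lattices has strictly more
representations than the other for at least $X^{2-\eps}$ classes of
quaternary forms of determinant at most $X$.

\section*{Appendix: comparison with classical modular forms}

We indicate what the objects above become when $n=1$.

\begin{itemize}
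\item The series $\vartheta$ is
  $\sum_{m\equiv 1\,(4)}m\,e(m^2\tau)$, the cube of Dedekind's eta
  function at $8\tau$. It has $\asymp X^{1/2}$ non-zero coefficients
  up to $X$, which is the square root of the number of indices. In
  degree $n$, Theorem~\ref{th:main} says that the loss is still at
  most $X^{1/2+\eps}$, out of a total of $X^{(n+1)/2}$.
\item Formula~\eqref{eq:voronoi} becomes a form of Voronoi summation,
  with a kernel of size $t^{-1/2}$. The additional factor
  $t^{-(n-1)/2}$ in degree $n$ comes from the Gauss sums in
  Proposition~\ref{pr:transf}.
\item Proposition~\ref{pr:many} has no classical counterpart, since
  $\GL(1,\Z)$ is finite. It supplies the corner of $T$ with a loss of
  only $t^\eps$. This is why a square root is lost in the last row and
  column alone.
\item Serre's theorem identifies the lacunary cusp forms of integral
  weight at least $2$ as the combinations of forms with complex
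  multiplication. We have no such classification for $n\geq 2$.
\end{itemize}

\end{document}
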